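\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amssymb,latexsym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{\mathrm{i}}
\newcommand{\half}{\tfrac12}
\newcommand{\eop}{\hfill $\Box$\medskip}

\begin{document}

\vspace*{1.5cm}
\begin{center}
{\Large \bf A rough path over fractional Brownian motion by penalization. Iterated integrals of all orders for every Hurst index $\alpha\in(0,\frac14]$}
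\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{2mm}
\begin{quote}
\footnotesize
Let $B$ be a $d$-dimensional fractional Brownian motion with Hurst index $\alpha\le 1/4$. Magnen and Unterberger obtained a L\'evy area for $B$, for $1/8<\alpha<1/4$ and weak coupling, by penalizing its singular part. They set the goal of constructing a whole rough path in this way for every $\alpha$.

We do so for an ultra-violet cut-off in which the sample points of $B$ are joined by small Brownian bridges. The interaction is a sum of Riesz energies of the singular parts of order $n\le 1/(2\alpha)$. For every $\alpha$, every $d$ and arbitrary positive couplings, the iterated integrals of the penalized path converge in H\"older rough path topology, with all moments and with a rate. The limit is an explicit geometric rough path over $B$, built from independent fractional Brownian motions with Hurst indices $\alpha,2\alpha,3\alpha,\ldots$ The proof uses no cluster expansion.
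\end{quote}

\vspace{4mm}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Rough path theory \cite{Lyo,FV} reduces integration along a $\beta$-H\"older path, and differential equations driven by it, to the choice of its iterated integrals up to order $\lfloor 1/\beta\rfloor$. For a fractional Brownian motion (fBm) $B=(B_1,\ldots,B_d)$, $d\ge2$, with Hurst index $\alpha>1/4$, piecewise linear approximation makes this choice. For $\alpha\le 1/4$ the approximate L\'evy area diverges \cite{CQ}. Multiplying the approximations by a vanishing constant gives a Brownian area, but $B$ itself is then lost \cite{Unt-CLT,Hai}. Moreover, no square-integrable lift depends locally on $B$ \cite{CF}.

Rough paths over $B$ exist nevertheless \cite{LV}. Explicit ones are constructed in \cite{Unt-fBm,NT}, and a stationary, causal, self-similar one in \cite{Xu}. In these works the iterated integrals are first prescribed by a formula, and approximating paths, if any, are fitted to them afterwards.

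\medskip

Magnen and Unterberger \cite{MU0,MU1,MU2} proposed to keep the ordinary iterated integrals and to change the measure. They multiply the law of a cut-off fBm by a Gibbs weight which is quadratic in the singular part of the L\'evy area, with kernel $|t-s|^{-4\alpha}$. Their main theorem states that, for $d=2$, $\alpha\in(\frac18,\frac14)$ and small coupling, the area converges when the cut-off is removed, while the path is still an fBm in the limit. Convergence of the higher integrals is announced in \cite{MU1} for $\alpha>1/6$. Power-counting explains this restriction: the singular part of order $n$ is divergent as soon as $2n\alpha\le1$. The stated aim of their project is a complete rough path for an arbitrary Hurst index. We know of no later article which reaches it by penalization.

\medskip

We give such a construction. Fix $\alpha\in(0,\frac14]$ and set
\[ m:=\lfloor 1/(2\alpha)\rfloor,\qquad N:=\lfloor 1/\alpha\rfloor . \]
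Let $\mu^\rho$ be the following Gaussian measure on paths $x$. An fBm with Fourier cut-off at momentum $2^\rho$ is sampled on a grid of mesh $\asymp2^{-\rho}$, and the sample points are joined by Brownian bridges of amplitude $R\,2^{-\alpha\rho}$. Here $R=R(\rho)$ is any sequence such that
\begin{equation}\label{eq:R}
\frac{\log R}{\log\rho}\to\infty,\qquad \frac{\log R}{\rho}\to0,
\end{equation}
for instance $R=2^{\sqrt\rho}$. The bridges then vanish in $C^\beta$ for every $\beta<\alpha$. To each order $n\le m$ we attach a {\em singular part} of the $n$-th iterated integrals of $x$, and we let ${\cal E}_n(x)$ be its Riesz energy, with Fourier multiplier $|\xi|^{2n\alpha-1}$. For $n=2$ this is the multiplier of \cite{MU0}. Precise definitions are in section 1.

Write $\bS(x)$ for the Stratonovich iterated integrals of $x$ up to order $N$, $\pi_n$ for the component of order $n$, and
\[ \dist_\beta(\bS,\bS'):=\max_{n\le N}\ \sup_{0\le s<t\le1}\frac{|\pi_n(\bS_{s,t}-\bS'_{s,t})|}{|t-s|^{n\beta}} . \]

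\begin{Theorem}\label{th:main}
Let $d\ge2$, $\alpha\in(0,\frac14]$, and let $\lambda_2,\ldots,\lambda_m>0$ be arbitrary. Assume (\ref{eq:R}) and consider the probability measures
\begin{equation}\label{eq:model}
\proba^\rho(dx)=\frac1{Z^\rho}\exp\Big(-\half\sum_{n=2}^m\lambda_n^2\,{\cal E}_n(x)\Big)\,\mu^\rho(dx).
\end{equation}
There is a random geometric rough path $\bB$, which does not depend on the sequence $R$, with the following properties.
\begin{itemize}
\item[(i)] For every $\beta\in(0,\alpha)$ and $q<\infty$ there are $c,C>0$ and, for each large $\rho$, a coupling of $x\sim\proba^\rho$ with $\bB$ such that
\[ \big\|\dist_\beta(\bS(x),\bB)\big\|_{L^q}\le CR^{-c}. \]
\item[(ii)] The first level of $\bB$ is an fBm $B$ with Hurst index $\alpha$. The rough path $\bB$ is an explicit function of $B$ and of independent fBm's with Hurst indices $2\alpha,\ldots,m\alpha$ and amplitudes proportional to $1/\lambda_2,\ldots,1/\lambda_m$. Its L\'evy area is the increment of the fBm of index $2\alpha$ plus a bilinear function of $B$, see (\ref{eq:area}).
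\item[(iii)] $\bB$ has stationary increments and is self-similar under $t\mapsto2t$. For all $n\le N$, $q<\infty$ and $s<t$, one has $\|\pi_n\bB_{s,t}\|_{L^q}\le C_q|t-s|^{n\alpha}$.
\end{itemize}
\end{Theorem}

Take $\beta>1/(N+1)$ in (i). By Lyons' extension and continuity theorems (\cite{FV}, Chapters 9, 10 and 17), the iterated integrals of $x$ of {\em every} order converge in law. So do the solutions of Stratonovich equations $dy=\sum_iV_i(y)\circ dx_i$ with $C_b^\infty$ vector fields, the limit being the solution driven by $\bB$. The critical indices $\alpha=1/(2m)$, in particular $\alpha=1/4$, are included.

\medskip

The regularization differs from that of \cite{MU0,MU2}, so Theorem \ref{th:main} does not contain their statement word for word. They add a Fourier boundary term to the interaction. We add none, but we use the Brownian bridges. They penalize the two halves ${\cal A}^\pm$ of the singular part separately, whereas we penalize the difference, which is what enters the area. Finally, our volume tends to infinity together with the cut-off. We have not been able to treat a bounded $R$, or the Fourier cut-off without bridges.

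\bigskip

The mechanism is as follows. We write the signature, up to order $m$, as an ordered product over scales of exponentials of Lie algebra valued fields. These fields are the singular parts. This is a group form of Unterberger's Fourier normal ordering \cite{Unt-fBm}; other parametrizations of rough paths by linear spaces are found in \cite{TZ,BH}. In these coordinates $\proba^\rho$ is a Gaussian measure multiplied by one heat kernel for each cell of the grid. The number of factors tends to infinity, so the perturbation is not small. However, time reversal makes it {\em even} in the low-momentum fields. An even term of order $n$ is multiplied by $2^{2n\alpha-1}\le1$ each time a scale is integrated out, so the perturbation does not grow under renormalization.

The orders $m<n\le N$ are not penalized, and they converge only thanks to cancellations. These come from the same symmetry. The terms in question are {\em odd}, hence they fluctuate on the scale of the central limit theorem, which suffices because $n\alpha>1/2$.

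The scale by scale integration and the separation of small and large fields are classical in constructive field theory. In place of a cluster expansion we use a contraction estimate for Langevin dynamics, in the spirit of \cite{HS}.

\medskip

Section 1 defines the model and the limit. Section 2 contains the scale decomposition and two auxiliary lemmas. Section 3 treats the renormalization flow for small fields. Section 4 removes the restriction to small fields, bounds the orders $n>m$ and proves the theorem.

\bigskip

{\bf Notations.}
\begin{enumerate}
\item (groups) $\hat\g=\oplus_{n\le N}\g_n$ is the free nilpotent Lie algebra of step $N$ over $\g_1=\R^d$, with a Euclidean norm for which the $\g_n$ are orthogonal. Since $N\le 2m+1$, the ideal $\nn:=\oplus_{n>m}\g_n$ is {\em abelian}. The quotient $\g:=\hat\g/\nn$ is identified as a vector space with $\oplus_{n\le m}\g_n$. The corresponding groups are $\hat G$ and $G$, with unit $1$, and both act on $\nn$ by $\Ad$. The section $\iota:G\to\hat G$ sends $e^v$ to $e^v$. The dilation $D_r$ is the automorphism which multiplies $\g_n$ by $r^n$.
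\item (constants) $\rho$ is always large. Constants $c,C>0$ do not depend on $\rho$, on scales, on cells or on fields. We write $a\lesssim b$ for $a\le\rho^Cb$. By (\ref{eq:R}), $\rho^C\ll R^c$ and $R^C\ll2^{c\rho}$ for all $c,C$.
\item (probabilities) An event holds {\em with overwhelming probability} (w.o.p.) if its complement has probability $O(2^{-q\rho})$ for every $q$, uniformly in the indices on which it depends. One may intersect $2^{C\rho}$ such events.
\end{enumerate}

\section{Definition of the model}

\subsection{Singular parts of iterated integrals}

Let $T:=2^\rho$ and $K:=2^{2\rho+1}-1$. Cut $[0,2\pi T]$ into $K$ {\em cells} $[t_b,t_{b+1}]$, where $t_b=b\eta$ and $\eta=2\pi T/K\approx\pi2^{-\rho}$. The index $b$ is read modulo $K$. Let $\cal Y$ be the space of $\g$-valued functions $Y$, modulo constants, such that
\[ \dot Y(t)=\sum_{\xi\in T^{-1}\Z,\ |\xi|<2^\rho}\dot Y_\xi\, e^{\II\xi t}. \]
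There are exactly $K$ frequencies. The scale components of $Y$ are
\[ Y^j(t):=\sum_{2^{j-1}\le|\xi|<2^j}\dot Y_\xi\,\frac{e^{\II\xi t}}{\II\xi},\qquad -\rho<j\le\rho . \]
Define, in $G$,
\begin{equation}\label{eq:product}
\gamma(t):=e^{Y^{-\rho+1}(t)}\cdots e^{Y^{\rho}(t)},\qquad g_b(Y):=\gamma(t_b)^{-1}\,e^{\eta\dot Y_0}\,\gamma(t_{b+1}).
\end{equation}

\begin{Lemma}\label{lem:coord}
The map $Y\mapsto(\log g_b(Y))_b$ is a bijection from $\cal Y$ onto $\g^K$ with constant Jacobian. Its inverse is a polynomial of degree at most $m$ with coefficients bounded by $2^{C\rho}$.
\end{Lemma}

{\bf Proof.} The increments $Y(t_{b+1})-Y(t_b)$ are linear coordinates on $\cal Y$. Indeed, their discrete Fourier coefficients are the $\dot Y_\xi$ multiplied by $(e^{\II\xi\eta}-1)/\II\xi$, whose modulus lies in $[2\eta/\pi,\eta]$. By the Campbell--Hausdorff formula, $\pi_n\log g_b(Y)$ is the increment of $\pi_nY$ plus a polynomial in $\pi_1Y,\ldots,\pi_{n-1}Y$, homogeneous of degree $n$ under dilations. Solve for $n=1,\ldots,m$ in turn. \eop

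\begin{Definition}[singular parts]
For a path $x$ on $[0,2\pi T]$, let $Y(x)\in\cal Y$ be the unique element such that $g_b(Y(x))$ is the step-$m$ signature of $x$ over the cell $b$, for every $b$. The {\em singular part of order $n$} is $\pi_nY(x)$. Its {\em energy} is
\[ {\cal E}_n:=2\pi T\sum_\xi\langle\xi\rangle^{2n\alpha-1}|\pi_n\dot Y_\xi|^2,\qquad\langle\xi\rangle:=\max(|\xi|,1/T). \]
\end{Definition}

{\bf Remark.} Put $\phi=\pi_1Y$. Expanding (\ref{eq:product}) to second order gives, for $\dot Y_0=0$,
\begin{equation}\label{eq:area}
\pi_2\log\big(\gamma(s)^{-1}\gamma(t)\big)=\pi_2\big(Y(t)-Y(s)\big)+\half{\sum_{i\le j}}'\big[\phi^i(t)-\phi^i(s),\,\phi^j(s)+\phi^j(t)\big].
\end{equation}
The prime means that the terms $i=j$ have weight $\half$. If $\gamma$ is the signature of a smooth path, the left-hand side is $o(t-s)$, so $\pi_2\dot Y=-\sum'_{i\le j}[\dot\phi^i,\phi^j]$. For $d=2$ this is, up to the sign, the field $\partial{\cal A}^+-\partial{\cal A}^-$ of \cite{MU0}.

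\subsection{Definition of the interaction}

Let $\lambda_1>0$ be a normalization constant, chosen below.

\begin{Definition}[cut-off measure]
Let $\phi$ be an $\R^d$-valued element of $\cal Y$ with density proportional to $e^{-\lambda_1^2{\cal E}_1/2}$. Set $x(t_b)=\phi(t_b)-\phi(0)$, and join these points by independent Brownian bridges with diffusion coefficient $\eps^2/\eta$, where $\eps:=R\,2^{-\alpha\rho}$. Then $\mu^\rho$ is the law of $x$, and $\proba^\rho$ is given by (\ref{eq:model}).
\end{Definition}

Let $\W$ be the Wiener measure with diffusion coefficient $\eps^2/\eta$. Let $p$ be the density on $G$ of the step-$m$ signature of a standard Brownian motion at time $1$. Put
\[ a_1(\xi):=\lambda_1^2\langle\xi\rangle^{2\alpha-1}-\frac{\eta}{\eps^2}\Big(\frac{\sin(\xi\eta/2)}{\xi\eta/2}\Big)^2,\qquad a_n(\xi):=\lambda_n^2\langle\xi\rangle^{2n\alpha-1}\quad(n\ge2). \]
Since $\eta/\eps^2\le CR^{-2}2^{\rho(2\alpha-1)}$, we have $a_1(\xi)=\lambda_1^2\langle\xi\rangle^{2\alpha-1}(1+O(R^{-2}))$. Hence
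\[ H(Y):=\pi T\sum_{n\le m}\sum_\xi a_n(\xi)|\pi_n\dot Y_\xi|^2 \]
is positive definite. Let $\Q$ be the Gaussian measure on $\cal Y$ with density proportional to $e^{-H}$.

\begin{Lemma}\label{lem:change}
$\proba^\rho$ is proportional to $e^{-H(Y(x))}\,\W(dx)$. Under $\proba^\rho$, the law of $Y(x)$ is proportional to
\[ \prod_b p\big(D_{1/\eps}\,g_b(Y)\big)\ \Q(dY). \]
Given $Y$, the pieces of $x$ in the different cells are independent Brownian paths conditioned on their step-$m$ signatures.
\end{Lemma}

{\bf Proof.} Under $\W$ the increments over the cells have density proportional to $\exp(-\sum_b|x(t_{b+1})-x(t_b)|^2/2\eps^2)$. By Parseval's identity this exponent accounts for the second term of $a_1$, which gives the first claim. Under $\W$ the $D_{1/\eps}g_b$ are independent with density $p$. Conclude by Lemma \ref{lem:coord}. \eop

\subsection{The limiting rough path}

Let ${\cal N}_1,\ldots,{\cal N}_m$ be independent standard Hermitian white noises on $\R$, with values in the complexifications of $\g_1,\ldots,\g_m$. For $j\in\Z$ define a smooth stationary $\g$-valued field $X^j$ by
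\[ \pi_nX^j(t):=\frac1{\lambda_n\sqrt{2\pi}}\int_{2^{j-1}\le|\xi|<2^j}\frac{e^{\II\xi t}}{\II\xi}\,|\xi|^{\frac12-n\alpha}\,{\cal N}_n(d\xi). \]
The processes $\sum_j\pi_n(X^j(t)-X^j(0))$ are independent fBm's with Hurst indices $n\alpha$. We choose $\lambda_1$ so that the first of them, $B$, is standard. Define, in $G$,
\begin{equation}\label{eq:omega}
\omega^{\to k}:=\sum_{j\le k}\Theta^{j,k},\qquad \Theta^{j,k}:=\Ad\big(e^{X^{j+1}}\cdots e^{X^k}\big)^{-1}\big(e^{-X^j}\partial_te^{X^j}\big).
\end{equation}
This is the logarithmic derivative of the formal product $\cdots e^{X^{k-1}}e^{X^k}$. By homogeneity $\pi_n\Theta^{j,k}$ is of order $2^{j(1-n\alpha)}$, and $1-n\alpha\ge\half$. So the series converges locally uniformly, and $\|\sup_{[0,1]}|\omega^{\to k}|\,\|_{L^q}\le C_q2^{Ck}$ for $k\ge0$.

\begin{Definition}[the limit]
Let $\bB^{\to k}$ solve $\partial_t\bB^{\to k}_{s,t}=\bB^{\to k}_{s,t}\,\omega^{\to k}(t)$, $\bB^{\to k}_{s,s}=1$, in the larger group $\hat G$. We set $\bB:=\lim_{k\to\infty}\bB^{\to k}$.
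\end{Definition}

The existence of this limit is proved in \S 4.3.

\section{Multiscale Gaussian fields}

\subsection{Scale decompositions}

Put $L_j:=2^{\rho-j}$ and $r_j:=2^{-j\alpha}/\eps=L_j^\alpha/R$. A field of scale $j$ varies over about $L_j$ cells, and its amplitude is $r_j$ in units of $\eps$. For $-\rho<j\le\rho$ define $\zeta^j_b=(z^j_b,z'^j_b)\in\g^2$ by
\[ z_b^j:=\half D_{2^{j\alpha}}\big(Y^j(t_b)+Y^j(t_{b+1})\big),\qquad z'^j_b:=L_jD_{2^{j\alpha}}\big(Y^j(t_{b+1})-Y^j(t_b)\big). \]
The zero mode counts as the scale $j=-\rho$, with $z^j_b:=0$ and $z'^j_b:=L_jD_{2^{j\alpha}}\eta\dot Y_0$. For $u\in G$ and $\zeta=(z,z')\in\g^2$ let
\[ y^\pm:=D_{r_j}\Big(z\pm\frac{z'}{2L_j}\Big),\qquad\Psi_j(u,\zeta):=e^{-y^-}u\,e^{y^+}. \]
We write $y_b^{j,\pm}$ when $\zeta=\zeta_b^j$, and we let $\Psi_j$ act cell by cell on $G^K$. The {\em low-momentum fields}
\begin{equation}\label{eq:chain}
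u^{-\rho-1}:=1,\qquad u^j:=\Psi_j(u^{j-1},\zeta^j)
\end{equation}
end with $u_b^\rho=D_{1/\eps}g_b(Y)$.

The {\em reflection about the cell $b$} replaces $(z_{b'},z'_{b'})$ by $(z_{2b-b'},-z'_{2b-b'})$ and $u_{b'}$ by $u_{2b-b'}^{-1}$. It commutes with $\Psi_j$, and it exchanges $y_b^-$ and $y_b^+$.

\begin{Lemma}\label{lem:cov}
Under $\Q$ the $\zeta^j$ are independent centered Gaussian vectors. Their laws $\mu_j$ are invariant under the reflections. Their coordinates have variance at most $C$, and the absolute row sums of the covariance matrix of $\mu_j$ are at most $\Lambda_j:=C\rho L_j$. For $j>-\rho$ the covariance of $z_b^j+z'^j_b/2L_j$ is bounded below by a positive constant.
\end{Lemma}

{\bf Proof.} Each coordinate of $\pi_n\dot Y_\xi$ has variance $1/(2\pi Ta_n(\xi))$, and $a_n$ is even. For $j>-\rho$ the covariance between the cells $b$ and $b'$ therefore has entries
\[ \frac1{2^jT}\sum_{2^{j-1}\le|\xi|<2^j}f(2^{-j}\xi)\,e^{\II\xi(t_b-t_{b'})}, \]
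with $f$ and $f'$ uniformly bounded. Summation by parts bounds this by $C(1+|b-b'|/L_j)^{-1}$, where $|b-b'|$ is the distance modulo $K$. Summing over $b'$ gives $\Lambda_j$. For $j=-\rho$ the entries are bounded and $K\le2L_j$. The last claim concerns $D_{2^{j\alpha}}Y^j(t_{b+1})$ and follows from the same variance formula. \eop

\subsection{Weak perturbations of a Gaussian measure}

Throughout, $\nu$ stands for $2$ or $\infty$, and $\|\cdot\|_\nu$ is the $\ell^\nu$ norm.

\begin{Lemma}\label{lem:langevin}
Let $\mu$ be a centered Gaussian measure on a finite-dimensional coordinate space, whose covariance $\cal C$ has absolute row sums at most $\Lambda$. Let $U,U'$ be smooth functions with bounded gradients and with Hessians of operator norm at most $1/(2\Lambda)$ on $\ell^2$ and on $\ell^\infty$. Let $\mu_U$ be the probability measure proportional to $e^U\mu$.
\begin{itemize}
\item[(i)] There is a coupling of $\zeta\sim\mu_U$ and $\zeta'\sim\mu_{U'}$ such that, almost surely, $\|\zeta-\zeta'\|_\nu\le2\Lambda\sup\|\nabla U-\nabla U'\|_\nu$.
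\item[(ii)] If $f$ is $1$-Lipschitz for $\|\cdot\|_2$, then $\mu_U(|f-\mu_U(f)|>y)\le2e^{-y^2/4\Lambda}$.
\end{itemize}
\end{Lemma}

{\bf Proof.} The measure $\mu_U$ is invariant for the diffusion
\[ d\zeta=(-\zeta+{\cal C}\nabla U(\zeta))\,dt+\sqrt{2\cal C}\,dw_t \]
on the range of $\cal C$. Run the diffusions for $U$ and $U'$ from their invariant laws with the same Brownian motion $w$. Since $\cal C$ has norm at most $\Lambda$ on $\ell^\nu$,
\[ \tfrac{d}{dt}\|\zeta-\zeta'\|_\nu\le-\half\|\zeta-\zeta'\|_\nu+\Lambda\sup\|\nabla U-\nabla U'\|_\nu . \]
Any limit point of the joint law as $t\to\infty$ is a coupling as in (i). In the variable ${\cal C}^{-1/2}\zeta$, the measure $\mu_U$ has a potential with Hessian at least $\half$. So (ii) is the concentration inequality for uniformly log-concave measures (\cite{Led}, Chapter 5). \eop

\subsection{The heat kernel}

We use two classical facts. The densities of the Brownian signature on $G$ and $\hat G$ at any time are Schwartz functions, invariant under $g\mapsto g^{-1}$ (\cite{FS}, Chapter 1). The homogeneous $\beta$-H\"older norm of the Brownian rough path on $[0,1]$, $\beta<\half$, has a Gaussian tail (\cite{FV}, Chapters 9 and 13).

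\begin{Lemma}\label{lem:heat}
\begin{itemize}
\item[(i)] $p(1)>0$, and the Hessian of $\log p$ at $1$ is $-Q$ for a positive definite form $Q$. For all $u\in G$,
\[ \log p(u)\le\log p(1)-c\min(1,|\log u|^2). \]
\item[(ii)] Condition a standard Brownian motion on $[0,1]$ to have step-$m$ signature $u$, and write its step-$N$ signature as $\iota(u)e^\delta$, $\delta\in\nn$. For $u$ near $1$, the conditional mean of $\delta$ is a smooth function of $u$. All conditional moments of the homogeneous $\beta$-H\"older norm of the path, and hence of $\delta$, are bounded uniformly in such $u$.
\end{itemize}
\end{Lemma}

{\bf Proof.} (i) Let $p'$ be the density at time $\half$. By the semigroup property and symmetry,
\[ p(1)=\|p'\|_2^2,\qquad p(1)-p(u)=\half\|p'-p'(u^{-1}\cdot)\|_2^2 . \]
A non-zero $L^2$ function cannot be invariant under a closed non-compact subgroup. So $p(u)<p(1)$ for $u\ne1$, and no right-invariant vector field annihilates $p'$, which makes the Hessian definite. Finally $p$ vanishes at infinity.

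(ii) If $\hat p$ is the density on $\hat G$, the mean is $p(u)^{-1}\int_{\nn}\delta\,\hat p(\iota(u)e^\delta)\,d\delta$. The conditional law of either half of the path has density at most $\sup p'/p(u)$ with respect to the Wiener measure. The H\"older norm on $[0,1]$ is controlled by the norms on the two halves. \eop

\section{Power-counting and renormalization}

\subsection{Power-counting in one cell}

For $-\rho-1\le j\le\rho$ and $v\in\hat\g$ define
\[ \bar r_j:=\max(1,\rho^3r_j),\qquad |v|_j:=\bar r_j^{\,m}\,|D_{1/\bar r_j}v|,\qquad\sigma_j:=r_j\,\bar r_j^{\,m-1}/L_j . \]
We also write $|\cdot|_j$ for the dual norm on $\g^*$, and $|u|_j:=|\log u|_j$ for $u\in G$. The number $\sigma_j$ is the typical size of the increment of a field of scale $j$ over one cell. We have $\bar r_\rho=1$, $\sigma_\rho=1/R$ and $1\le\bar r_{j-1}/\bar r_j\le2^\alpha$. Since $m\alpha\le\half$,
\begin{equation}\label{eq:sigma}
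\half\sigma_j\le\sigma_{j-1}\le2^{-1/2}\sigma_j,\qquad\mbox{hence}\qquad L_j\sigma_j^2\le R^{-2}.
\end{equation}
The last inequality is the basic power-counting estimate. The norms at successive scales compare as follows:
\begin{equation}\label{eq:norms}
\begin{array}{ll}
|v|_j\le|v|_{j-1}\le\sqrt2\,|v|_j&\mbox{on }\g,\\[2pt]
|v|_{j-1}\le|v|_j&\mbox{on }\g^*,\\[2pt]
|v|_{j-1}\le(\bar r_j/\bar r_{j-1})\,|v|_j&\mbox{on }\nn .
\end{array}
\end{equation}

\begin{Definition}[small fields]
Let $A\ge2$ be a constant, fixed in \S 3.3. Set $\Omega_j:=\{u\in G:\ |u|_j<\rho^A\sigma_j\}$.
\end{Definition}

Derivatives on $G$ and $G^K$ are left-invariant: $\partial_vf(u):=\frac d{dt}f(ue^{tv})|_{t=0}$. The differential of $\Psi_j$ in $u$ is then exactly $\Ad(e^{-y^+})$. Let $J_j:=\Psi_j^{-1}\partial_\zeta\Psi_j$. Define $\delta_j(u,\zeta)\in\nn$ by the following identity in $\hat G$:
\begin{equation}\label{eq:delta}
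\iota(\Psi_j(u,\zeta))=e^{-y^-}\iota(u)\,e^{y^+}e^{\delta_j(u,\zeta)} .
\end{equation}

\begin{Lemma}\label{lem:cell}
Assume $\|\zeta\|_\infty\le2\rho$ and $|u|_j\le\rho^A\sigma_j$.
\begin{itemize}
\item[(i)] For each norm $|\cdot|_i$ with $i\le j$, the adjoint and coadjoint actions of $e^{y^\pm}$ and $e^{-y^\pm}$ have norm at most $1+C\rho^{-2}$, and their $\zeta$-derivatives have norm at most $C$.
\item[(ii)] $|\log\Psi_j(u,\zeta)-\log u|_j\le C\rho^{-2}|u|_j+C\rho\,\sigma_j$.
\item[(iii)] $|J_j|_j+|\partial_\zeta J_j|_j+|\delta_j|_j+|\partial_\zeta\delta_j|_j\lesssim\sigma_j$, and $|\partial_vJ_j|_j+|\partial_v\delta_j|_j\le C|v|_j$.
\end{itemize}
\end{Lemma}

{\bf Proof.} Part (i) follows from $|D_{1/\bar r_i}y^\pm|\le C\rho\,r_j/\bar r_i\le C\rho^{-2}$. For the rest, apply $D_{1/\bar r_j}$ and put $\bar\sigma:=\sigma_j\bar r_j^{-m}\le1/R$. All quantities become fixed polynomials in
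\[ \bar v=D_{1/\bar r_j}\log u,\qquad\bar z=D_{r_j/\bar r_j}z,\qquad\bar z'=L_j^{-1}D_{r_j/\bar r_j}z' . \]
These variables are small: $|\bar v|\le\rho^A\bar\sigma$, $|\bar z|\le C\rho^{-2}$ and $|\bar z'|\le C\rho\bar\sigma$. Each derivative in $z'$ brings a factor at most $\bar\sigma$. When $\bar v=\bar z'=0$ we have $\Psi_j=1$ and $\delta_j=0$ for all $\bar z$, which gives (iii). Also $\Psi_j=u$ when $\bar z=\bar z'=0$. So the difference in (ii) is $O(|\bar z||\bar v|+|\bar z'|)$ in these units. \eop

From (ii), (\ref{eq:sigma}) and (\ref{eq:norms}) we get, for $\|\zeta\|_\infty\le2\rho$,
\begin{equation}\label{eq:inout}
u\in\Omega_{j-1}\ \Rightarrow\ \Psi_j(u,\zeta)\in\Omega_j,\qquad\quad u\notin\Omega_{j-1}\ \Rightarrow\ |\Psi_j(u,\zeta)|_j\ge\tfrac14\rho^A\sigma_j .
\end{equation}
The second implication is proved by contraposition, applying (ii) to $u=\Psi_j(\Psi_j(u,\zeta),-\zeta)$.

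\subsection{The small-field flow}

Let $\chi$ be an odd diffeomorphism of $\R$ onto $(-2\rho,2\rho)$, equal to the identity on $[-\rho,\rho]$, whose derivatives are bounded uniformly in $\rho$. Apply it to each coordinate and set $\tilde\Psi_j(u,\zeta):=\Psi_j(u,\chi\zeta)$. From now on $y^\pm$, $J_j$ and $\delta_j$ refer to this truncated map. Lemma \ref{lem:cell} then holds for all $\zeta$. The truncation is only a tool, and it is removed in \S 4.1.

\begin{Definition}[effective potentials]
Define $\tilde W_j$ on $\Omega_j^K$ by
\[ \tilde W_\rho(u):=\sum_b\log p(u_b),\qquad\tilde W_{j-1}(u):=\log\int e^{\tilde W_j(\tilde\Psi_j(u,\zeta))}\mu_j(d\zeta). \]
Let $\mu_{j,u}$ be the probability measure proportional to $e^{\tilde W_j(\tilde\Psi_j(u,\zeta))}\mu_j(d\zeta)$, with expectation $\esper_{j,u}$. The {\em truncated chain} starts from $u^{-\rho-1}=1$, draws $\zeta^j$ from $\mu_{j,u^{j-1}}$, and sets $u^j=\tilde\Psi_j(u^{j-1},\zeta^j)$.
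\end{Definition}

The law of $(\zeta^j)_j$ in the truncated chain is proportional to $\prod_bp(u_b^\rho)\prod_j\mu_j(d\zeta^j)$.

We shall follow along the flow smooth maps $F:\Omega_j^K\to E^K$, where $E$ is $\g^*$ or $\nn$. The coadjoint or adjoint action on $E$ is denoted by a dot. Let $\|\cdot\|_{\nu,j}$ be the $\ell^\nu$ norm, over the cells, of $|\cdot|_j$. Let $\|F\|_j$ be the least constant such that
\[ \|\partial_vF(u)\|_{\nu,j}\le\|F\|_j\,\|v\|_{\nu,j}\qquad(u\in\Omega_j^K,\ v\in\g^K,\ \nu=2,\infty). \]
Integration along $t\mapsto\exp(t\log u)$ shows that
\begin{equation}\label{eq:sup}
F(1)=0\quad\Rightarrow\quad|F_b(u)|_j\le\rho^A\sigma_j\|F\|_j .
\end{equation}
Define
\[ (P_jF)_b(u):=\esper_{j,u}\big[e^{y_b^+}\cdot F_b(\tilde\Psi_j(u,\zeta))\big]. \]
By the chain rule, the gradient $\nabla\tilde W_j:\Omega_j^K\to(\g^*)^K$ satisfies $\nabla\tilde W_{j-1}=P_j\nabla\tilde W_j$. Moreover $\tilde W_j$ is invariant under the reflection about any cell $b$. So it is even in $\log u_b$ when all the other $u_{b'}$ equal $1$, and
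\begin{equation}\label{eq:even}
\nabla\tilde W_j(1)=0 .
\end{equation}

\begin{Lemma}[one step]\label{lem:step}
Assume $\|\nabla\tilde W_j\|_j\le C$, and let $u\in\Omega_{j-1}^K$.
\begin{itemize}
\item[(i)] Lemma \ref{lem:langevin} applies to $\mu_{j,u}$ with $\Lambda=\Lambda_j$. There is a coupling of $\zeta\sim\mu_{j,u}$ and $\bar\zeta\sim\mu_j$ with $\|\zeta-\bar\zeta\|_\infty\lesssim R^{-2}$.
\item[(ii)] Let $f(u,\zeta)\in E^K$ be smooth in $u$, with $\|f(u,\zeta)-f(u,\zeta')\|_{\nu,j}\le M\sigma_j\|\zeta-\zeta'\|_\nu$. Then
\[ \|\partial_v\esper_{j,u}f-\esper_{j,u}\partial_vf\|_{\nu,j}\lesssim MR^{-2}\|v\|_{\nu,j}. \]
\item[(iii)] If $F(1)=0$, then $f_b=e^{y_b^+}\cdot F_b(\tilde\Psi_j(u,\zeta))$ satisfies the hypothesis of (ii) with $M\lesssim\|F\|_j$. Consequently
\[ \|P_jF\|_{j-1}\le(1+C\rho^{-2})\,\theta_j\,\|F\|_j, \]
where $\theta_j=1$ for $E=\g^*$ and $\theta_j=\bar r_j/\bar r_{j-1}$ for $E=\nn$.
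\end{itemize}
\end{Lemma}

{\bf Proof.} Let $U(u,\zeta):=\tilde W_j(\tilde\Psi_j(u,\zeta))$. Its gradient in $\zeta_b$ is $J_j(u_b,\zeta_b)^*(\nabla\tilde W_j)_b$. Lemma \ref{lem:cell}, (\ref{eq:sup}) and (\ref{eq:even}) give
\[ \|\nabla_\zeta U\|_\infty\lesssim\sigma_j^2,\qquad\|\nabla^2_\zeta U\|_{\ell^\nu\to\ell^\nu}\lesssim\sigma_j^2,\qquad\|\partial_v\nabla_\zeta U\|_\nu\lesssim\sigma_j\|v\|_{\nu,j}. \]
Since $\Lambda_j\sigma_j^2\lesssim R^{-2}$, part (i) follows by taking $U'=0$.

By Lemma \ref{lem:langevin}, for small $t>0$ the measures $\mu_{j,u}$ and $\mu_{j,ue^{tv}}$ can be coupled at $\ell^\nu$-distance $\lesssim t\Lambda_j\sigma_j\|v\|_{\nu,j}$. The expectations of $f(u,\cdot)$ under these two measures therefore differ by $\lesssim tM\Lambda_j\sigma_j^2\|v\|_{\nu,j}$. This is (ii).

In (iii), a $\zeta$-derivative of $f$ falls either on $e^{y_b^+}$ or on the argument of $F$. The first term is bounded by (\ref{eq:sup}), and the second by the estimate on $J_j$. This gives $M\lesssim\|F\|_j$. Next,
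\begin{equation}\label{eq:direct}
\partial_vf_b=e^{y_b^+}\cdot(\partial_{v'}F)_b,\qquad v'_{b'}:=\Ad(e^{-y_{b'}^+})v_{b'} ,
\end{equation}
so $\|\partial_vf\|_{\nu,j}\le(1+C\rho^{-2})\|F\|_j\|v\|_{\nu,j}$. Add the error from (ii), which is much smaller than $\rho^{-2}\|F\|_j\|v\|_{\nu,j}$, and use (\ref{eq:norms}). \eop

\begin{Proposition}\label{prop:flow}
For every $j$, $\|\nabla\tilde W_j\|_j\le C$. More precisely, let $h_b:=e^{y_b^{j+1,+}}\cdots e^{y_b^{\rho,+}}$ and consider, in the truncated chain, the quadratic forms
\[ Q^j_{b,u}(v):=\esper\big[\,Q(\Ad(h_b)^{-1}v)\ \big|\ u^j=u\,\big],\qquad v\in\g . \]
Then, with the same notation for the associated bilinear forms,
\begin{equation}\label{eq:hessian}
\big|\partial_v(\nabla\tilde W_j)_b(u)+Q^j_{b,u}(v_b,\cdot)\big|_j\lesssim R^{-1}\|v\|_{\infty,j}.
\end{equation}
\end{Proposition}

{\bf Proof.} For $j=\rho$ both claims follow from Lemma \ref{lem:heat}, because $\Omega_\rho$ has radius $\rho^A/R$. By Lemma \ref{lem:step} (iii), each step multiplies $\|\nabla\tilde W_j\|_j$ by at most $1+C\rho^{-2}$. There are $2\rho+1$ steps, so this norm stays below twice its initial value, and the induction closes.

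Averaging (\ref{eq:direct}) under $\esper_{j,u}$ turns $Q^j$ into $Q^{j-1}$. The error in (\ref{eq:hessian}) is multiplied by at most $1+C\rho^{-2}$, and Lemma \ref{lem:step} (ii) adds a term $\lesssim R^{-2}$. Summing over the steps gives (\ref{eq:hessian}). \eop

Apply Lemma \ref{lem:step} (i) at each step, with couplings chosen measurably in $u$. We obtain {\em independent} vectors $\bar\zeta^j\sim\mu_j$ such that
\begin{equation}\label{eq:coupling}
\|\zeta^j-\bar\zeta^j\|_\infty\lesssim R^{-2}\qquad\mbox{for all }j .
\end{equation}
The same holds for the chain started at any scale from any small field. In particular the event
\[ {\cal G}:=\{\|\zeta^j\|_\infty\le\rho\ \mbox{ for all }j\}, \]
on which no truncation is active, has probability at least $1-e^{-c\rho^2}$.

\subsection{Concavity of the effective potential}

\begin{Lemma}\label{lem:concave}
There is a constant $C_0$, independent of $A$, with the following property. Let $j\ge-\rho$ and $u\in\Omega_j^K$, and let $u^{[b]}$ be obtained by replacing $u_b$ with $1$. Then
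\[ -C|u_b|_j^2-\sigma_j^2\ \le\ \tilde W_j(u)-\tilde W_j(u^{[b]})\ \le\ -\rho^{-C_0}|u_b|_j^2+\sigma_j^2 . \]
\end{Lemma}

{\bf Proof.} We first reduce the claim to
\begin{equation}\label{eq:Q}
2\rho^{-C_0}|v|_j^2\le Q^j_{b,u}(v)\le C|v|_j^2 .
\end{equation}
Let $u'\in\Omega_j^K$. Integrate (\ref{eq:hessian}) along $\exp(t\log u')$ and use (\ref{eq:even}). This gives $(\nabla\tilde W_j)_b(u')=-\bar Q(\log u'_b,\cdot)$ up to an error $\lesssim\sigma_j/R$, where $\bar Q$ is an average of forms $Q^j_{b,\cdot}$. A second integration, along $u'_b=\exp(t\log u_b)$ with the other cells fixed, gives the lemma.

By Lemma \ref{lem:cell} (i), $\Ad(h_b)$ and its inverse have norm at most $2$ for $|\cdot|_j$. On $\g$ we have $\bar r_j^{-m}|v|_j\le|v|\le|v|_j$. This proves the upper bound in (\ref{eq:Q}). It also proves the lower bound when $r_j\le1$, since then $\bar r_j\le\rho^3$.

Assume $r_j>1$, so that $j<\rho$. Put $v':=D_{1/r_j}v$ and $h':=D_{1/r_j}h_b$. Then
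\[ |\pi_m\Ad(h_b)^{-1}v|=r_j^m\,|\pi_m\Ad(h')^{-1}v'|,\qquad r_j^m|v'|\ge\rho^{-3m}|v|_j . \]
So it suffices to show that $\esper|\pi_m\Ad(h')^{-1}v'|^2\ge\rho^{-C}|v'|^2$, with $C$ independent of $A$.

By (\ref{eq:coupling}) we may replace each $\zeta^k$, $k>j$, by $\bar\zeta^k$, at a cost $\lesssim R^{-2}|v'|^2$. Then $h'=e^yh''$, where $y$ is independent of $h''$ and $|\log h''|\le C\rho^m$. Outside an event of probability $e^{-c\rho^2}$, $y$ equals a centered Gaussian vector $y_0$, independent of $h''$, whose covariance is bounded above and below (Lemma \ref{lem:cov}).

Fix $h''$ and consider the polynomial $P(y):=\pi_m\Ad(e^yh'')^{-1}v'$, of degree less than $m$. When $y$ ranges over a ball of radius $C\rho^{m^2}$, the point $e^yh''$ covers $\{e^a:|a|\le1\}$. By equivalence of norms on polynomials,
\[ \esper|P(y_0)|^2\ge c\rho^{-2m^3}\sup_{|a|\le1}|\pi_m\Ad(e^{a})v'|^2 . \]
It remains to see that the supremum vanishes only for $v'=0$, for then it is at least $c|v'|^2$. If it vanishes, $\pi_m\Ad(g)v'=0$ for all $g\in G$. Differentiating, we get $\mathrm{ad}_{a_1}\cdots\mathrm{ad}_{a_{m-n}}\pi_nv'=0$ for all $n\le m$ and all $a_i\in\g_1$. The free Lie algebra on $d\ge2$ generators has trivial center, so $v'=0$. \eop

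We now fix $A:=C_0+2$.

\section{Bounds}

\subsection{Domination bounds}

Let $\tilde\proba$ be the following law. Run the truncated chain, then fill each cell with a Brownian path conditioned to have step-$m$ signature $D_\eps u_b^\rho$. Since $u_b^\rho$ has a density, the version of the conditional law does not matter.

\begin{Proposition}\label{prop:dom}
The laws of $((\zeta^j)_j,x)$ under $\proba^\rho$ and under $\tilde\proba$ are at total variation distance at most $e^{-c\rho^2}$.
\end{Proposition}

{\bf Proof.} Define $W_j$ on all of $G^K$ by the same recursion as $\tilde W_j$, with $\Psi_j$ in place of $\tilde\Psi_j$. For $u\in G^K$ let ${\cal B}_j(u):=\{b:u_b\notin\Omega_j\}$. Let $[u]_j$ be obtained from $u$ by setting $u_b=1$ on ${\cal B}_j(u)$. Put
\[ \tau_j:=\rho^3\sigma_j^2,\qquad\hat W_j(u):=\tilde W_j([u]_j)-\tau_j\,\#{\cal B}_j(u). \]
We show by downward induction that
\begin{equation}\label{eq:dom}
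W_j(u)\le\hat W_j(u)+(\rho-j)e^{-c\rho^2}\qquad\mbox{for all }u\in G^K .
\end{equation}
For $j=\rho$ this follows from Lemma \ref{lem:heat} (i), because $c\rho^{2A}R^{-2}\ge\tau_\rho$.

\medskip

{\em First step (pointwise comparison).} Fix $u$ and $\zeta$. Set
\[ {\cal B}:={\cal B}_{j-1}(u),\qquad{\cal B}':=\{b:\|\zeta_b\|_\infty>\rho\},\qquad\bar u:=[u]_{j-1}, \]
and let $w:=\Psi_j(u,\zeta)$ and $\bar w:=\tilde\Psi_j(\bar u,\zeta)\in\Omega_j^K$. The configurations $w$ and $\bar w$ agree outside ${\cal B}\cup{\cal B}'$. We pass from $\bar w$ to $w$ one cell at a time, going through the value $1$, and we bound each change of $\hat W_j$ by Lemma \ref{lem:concave}.

Let $b\in{\cal B}\setminus{\cal B}'$. By Lemma \ref{lem:cell} (ii), $|\bar w_b|_j\le C\rho\sigma_j$. So replacing $\bar w_b$ by $1$ increases $\hat W_j$ by at most $C\rho^2\sigma_j^2$. Replacing $1$ by $w_b$ then decreases $\hat W_j$ by at least $\tau_j$. This is the definition of $\hat W_j$ if $w_b\notin\Omega_j$. If $w_b\in\Omega_j$, it follows from $|w_b|_j\ge\frac14\rho^A\sigma_j$, see (\ref{eq:inout}), and from the choice of $A$. The net change is at most $-\tau_j/2\le-\tau_{j-1}$.

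For $b\in{\cal B}'$ the net change is $\lesssim\sigma_j^2$. Since $\Lambda_j\sigma_j^2\lesssim R^{-2}$, we obtain
\[ \hat W_j(w)\le\tilde W_j(\bar w)-\tau_{j-1}\#{\cal B}+\frac{\#{\cal B}'}{R\Lambda_j}. \]
Integrating over $\zeta$ gives
\[ \int e^{\hat W_j(w)}\mu_j(d\zeta)\le e^{\hat W_{j-1}(u)}\ \esper_{j,\bar u}\exp\Big(\frac{\#{\cal B}'}{R\Lambda_j}\Big). \]

{\em Second step (large fluctuation fields).} Let $f(\zeta)$ be the Euclidean distance from $\zeta$ to the cube $\{\|\cdot\|_\infty\le\rho-1\}$. It is $1$-Lipschitz, and $\#{\cal B}'\le f^2$. By Lemma \ref{lem:step} (i) and Gaussian tails, $\esper_{j,\bar u}f\le1$ and $\mu_{j,\bar u}({\cal B}'\ne\emptyset)\le e^{-c\rho^2}$. By Lemma \ref{lem:langevin} (ii), $\esper_{j,\bar u}\exp(2f^2/R\Lambda_j)\le C$. The Cauchy--Schwarz inequality now bounds the last expectation of the first step by $1+e^{-c\rho^2}$, with a smaller $c$. This proves (\ref{eq:dom}).

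\medskip

{\em Third step (conclusion).} Let $Z:=e^{W_{-\rho-1}(1)}$ and $\tilde Z:=e^{\tilde W_{-\rho-1}(1)}$. By Lemma \ref{lem:change}, these are the normalization constants of the two laws of $(\zeta^j)_j$. By (\ref{eq:dom}), $Z\le(1+e^{-c\rho^2})\tilde Z$. On $\cal G$ the unnormalized densities coincide, and so do the conditional laws of $x$. Hence $\proba^\rho\ge(\tilde Z/Z)\,{\bf 1}_{\cal G}\tilde\proba$, and the right-hand side has mass at least $1-e^{-c\rho^2}$. \eop

\subsection{Bounds on the convergent orders}

We work under $\tilde\proba$. For $j\le\rho$ let $\hat u_b^j:=\iota(u_b^j)$. We treat the inside of the cells as one more scale: $\hat u_b^{\rho+1}$ is $D_{1/\eps}$ of the step-$N$ signature of $x$ over the cell $b$, and $y_b^{\rho+1,\pm}:=0$, $\bar r_{\rho+1}:=1$. As in (\ref{eq:delta}), define $\delta_b^i\in\nn$ by
\[ \hat u_b^i=e^{-y_b^{i,-}}\,\hat u_b^{i-1}\,e^{y_b^{i,+}}e^{\delta_b^i},\qquad i\le\rho+1 . \]
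Set, in $\hat G$,
\[ h_b^{k,i,\pm}:=e^{y_b^{k+1,\pm}}\cdots e^{y_b^{i,\pm}},\qquad w_b^{k,i}:=h_b^{k,i,+}\cdot\delta_b^i\qquad(k<i). \]
Induction on $j$ gives
\begin{equation}\label{eq:cellid}
h_b^{k,j,-}\ \hat u_b^j\ (h_b^{k,j,+})^{-1}=\hat u_b^k\,\exp\sum_{k<i\le j}w_b^{k,i}.
\end{equation}

\begin{Lemma}\label{lem:odd}
For $k<i$ let $F_b^{k,i}(u):=\esper[\,w_b^{k,i}\,|\,u^k=u\,]$. Then $F^{k,i}(1)=0$ and $\|F^{k,i}\|_k\le C\bar r_i/\bar r_k$.
\end{Lemma}

{\bf Proof.} Given $u^k=1$, the law of all scales above $k$ is invariant under the reflection about the cell $b$, the paths in the cells being reversed. This reflection exchanges $h_b^{k,j,-}$ and $h_b^{k,j,+}$, and it inverts $\hat u_b^j$. It therefore inverts the left-hand side of (\ref{eq:cellid}). Since $\hat u_b^k=1$, the sum $\sum_{k<i\le j}w_b^{k,i}$ changes sign for every $j$. Hence so does each term, and $F^{k,i}(1)=0$.

For $k=i-1$ the bound follows from Lemma \ref{lem:heat} (ii) if $i=\rho+1$. If $i\le\rho$, apply Lemma \ref{lem:step} (ii) to $f_b=e^{y_b^+}\cdot\delta_i$. By Lemma \ref{lem:cell} this function has $M\lesssim1$ and $|\partial_vf_b|_i\le C|v_b|_i$; conclude by (\ref{eq:norms}). For smaller $k$ use $F^{l-1,i}=P_lF^{l,i}$ and Lemma \ref{lem:step} (iii). \eop

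Given $\beta<\alpha$, choose $\beta'\in(\beta,\alpha)$ so close to $\alpha$ that
\[ \kappa:=(m+1)\beta'-\half>0 . \]
Note that $\kappa\le\beta'$. For $0\le l\le\rho+1$ put $\hat r_l:=\rho^32^{-l\beta'}/\eps$. By (\ref{eq:R}), $\hat r_l\ge\bar r_l$ and $\hat r_\rho\ge2^{c\rho}$. Since $u_b^k\in\Omega_k$, and since the fields are truncated, we have for $0\le k\le j$
\begin{equation}\label{eq:apriori}
|D_{1/\hat r_k}\log u_b^k|\lesssim1/L_k,\qquad|D_{1/\hat r_k}\log h_b^{k,j,\pm}|\lesssim1 .
\end{equation}
In particular, a product of at most $L_k$ elements $\hat u_b^k$ has logarithm $\lesssim1$ after the dilation $D_{1/\hat r_k}$.

\begin{Lemma}[cancellations]\label{lem:mart}
Let $0\le k<i\le\rho+1$, and let $I=\{b_0,\ldots,b_1\}$ be a run of at most $L_k$ consecutive cells. Set
\[ \Sigma_I^{k,i}:=\sum_{b\in I}(u_{b_0}^k\cdots u_b^k)\cdot w_b^{k,i}. \]
Then $|D_{1/\hat r_k}\Sigma_I^{k,i}|\lesssim2^{-\kappa(i-k)}$ w.o.p.
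\end{Lemma}

{\bf Proof.} Consider the martingale
\[ M_l:=\esper\big[\Sigma_I^{k,i}\,\big|\,\zeta^j,\ j\le l\big]=\sum_{b\in I}(u_{b_0}^k\cdots u_b^k\,h_b^{k,l,+})\cdot F_b^{l,i}(u^l),\qquad k\le l<i, \]
completed by $M_i:=\Sigma_I^{k,i}$. We measure it in the norm $|D_{1/\hat r_k}\cdot|$. By (\ref{eq:apriori}), the group elements in this formula act with norm $\lesssim1$. We shall use, for $w\in\nn$ and $l\ge k$,
\[ |D_{1/\hat r_k}w|\le\bar r_l\,\hat r_k^{-m-1}|w|_l,\qquad L_l\sigma_l\le\hat r_l^{\,m}. \]

By Lemma \ref{lem:odd} and (\ref{eq:sup}), the initial term $M_k$ has norm
\[ \lesssim L_k\sigma_k\,\bar r_i\,\hat r_k^{-m-1}\le\hat r_i/\hat r_k=2^{-\beta'(i-k)} . \]

Let $k<l\le\min(i,\rho)$, and fix the scales below $l$. We bound the Lipschitz constant of $M_l$ as a function of $\zeta^l$, for $\|\cdot\|_2$. Use Lemma \ref{lem:step} (iii) with $\nu=2$ and Lemma \ref{lem:odd} if $l<i$, and Lemma \ref{lem:cell} if $l=i$. With the Cauchy--Schwarz inequality over $I$, this constant is $\lesssim\sqrt{L_k}\,\sigma_l\,\bar r_i\,\hat r_k^{-m-1}$. Apply Lemma \ref{lem:langevin} (ii) with $y=\rho\sqrt{\Lambda_l}$. Then w.o.p. $M_l-M_{l-1}$ has norm
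\[ \lesssim\sqrt{L_k/L_l}\ \hat r_l^{\,m}\,\hat r_i\,\hat r_k^{-m-1}=2^{(l-k)(\frac12-m\beta')-(i-k)\beta'}\le2^{-\kappa(i-k)} . \]

If $i=\rho+1$, there is one more increment. Conditionally on all the $\zeta^j$, it is a sum of at most $L_k$ independent centered terms. By Lemma \ref{lem:heat} (ii) and the Marcinkiewicz--Zygmund inequality, its $L^q$ norm is
\[ \lesssim C_q\sqrt{L_k}\,\hat r_k^{-m-1}=C_q\,2^{-\kappa(\rho-k)}\,\hat r_\rho^{-m-1} \]
for every $q$. Since $\hat r_\rho\ge2^{c\rho}$, Markov's inequality bounds it by $2^{-\kappa(\rho-k)}$ w.o.p. Finally, there are at most $\rho+2$ terms to add. \eop

For $0\le j\le\rho$ let $\omega^{j,\rho}:=\eta^{-1}D_\eps\log u_b^j$ on the cell $b$. Let $\bS^{\to j}$ solve $\partial_t\bS_{s,t}^{\to j}=\bS_{s,t}^{\to j}\,\omega^{j,\rho}(t)$, $\bS^{\to j}_{s,s}=1$, in $\hat G$. Put $\bS^{\to\rho+1}:=\bS(x)$.

\begin{Proposition}\label{prop:tail}
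Let $\kappa':=\kappa(1-\beta/\beta')$. Then w.o.p., for all $0\le j\le\rho$,
\[ \dist_\beta(\bS(x),\bS^{\to j})\lesssim2^{-\kappa'j}. \]
\end{Proposition}

{\bf Proof.} We work on $\cal G$, and we assume the bound of Lemma \ref{lem:mart} for all $k,i,I$. By Lemma \ref{lem:heat} (ii) we may also assume that, in each cell, the rescaled path has homogeneous $\beta'$-H\"older norm at most $\hat r_\rho$.

On $\cal G$ one has $h_b^{k,j,+}=h_{b+1}^{k,j,-}$ for $k\ge0$. Multiply the identities (\ref{eq:cellid}) over $b\in I$, and recall that $\nn$ is an abelian ideal. For $s=t_{b_0}$, $t=t_{b_1+1}$ and $k\le j\le\rho+1$ we get
\begin{equation}\label{eq:global}
D_{1/\eps}\bS_{s,t}^{\to j}=(h_{b_0}^{k,j,-})^{-1}\ \exp\Big(\sum_{k<i\le j}\Sigma_I^{k,i}\Big)\ \big(D_{1/\eps}\bS_{s,t}^{\to k}\big)\ h_{b_1}^{k,j,+}.
\end{equation}

We first claim that, for $0\le j\le\rho+1$, $n\le N$ and $0\le s<t\le1$,
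\begin{equation}\label{eq:holder}
|\pi_n\bS_{s,t}^{\to j}|\lesssim|t-s|^{n\beta'} .
\end{equation}
There are three basic cases.
\begin{itemize}
\item[--] Let $j\le\rho$ and $|t-s|\le C2^{-j}$. By (\ref{eq:apriori}) the left-hand side is $\lesssim2^{j(1-n\beta')}|t-s|$. This suffices because $n\beta'\le1$.
\item[--] Let $j=\rho+1$, with $s,t$ in one cell. Then (\ref{eq:holder}) is our assumption on the cells, since $\eps\hat r_\rho\lesssim\eta^{\beta'}$.
\item[--] Let $s,t$ be grid points with $L_k/2<\#I\le L_k$ for some $0\le k<j$. Each factor in (\ref{eq:global}) is $\lesssim1$ after the dilation $D_{1/\hat r_k}$, and $\eps\hat r_k\lesssim|t-s|^{\beta'}$.
\end{itemize}
The interval $[0,1]$ meets at most $L_0$ cells. So every subinterval is a union of at most three pieces of these types, and (\ref{eq:holder}) follows by Chen's identity.

Next take $k=0$ in (\ref{eq:global}), and compare the indices $j$ and $\rho+1$. After the dilation $D_\eps$, all factors are $\lesssim1$. The factors $h$ differ by $\lesssim2^{-j\alpha}$, and the sums differ by $\lesssim2^{-\kappa j}$. Hence $|\bS(x)_{s,t}-\bS_{s,t}^{\to j}|\lesssim2^{-\kappa j}$ at grid points. By (\ref{eq:holder}) this extends to all $s,t$. Interpolating between this bound and (\ref{eq:holder}) gives the result. \eop

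\subsection{Final bounds}

Realize the Gaussian vectors $\bar\zeta^j$ of (\ref{eq:coupling}) from the white noises of \S 1.3, by setting
\[ \pi_n\dot Y_\xi=(2\pi a_n(\xi))^{-1/2}\,{\cal N}_n\big([\xi,\xi+1/T)\big)\qquad(\xi>0), \]
with an independent zero mode. This couples $\tilde\proba$ with the fields $X^j$.

\begin{Lemma}[low-momentum scales]\label{lem:low}
If $1\le2^k\le R$, then w.o.p.
\[ \dist_\beta(\bS^{\to k},\bB^{\to k})\lesssim2^{Nk}R^{-2}. \]
\end{Lemma}

{\bf Proof.} Let $Z^j:=D_{2^{j\alpha}}X^j$. By Gaussian tail bounds, w.o.p. $|Z^j|+2^{-j}|\dot Z^j|\le\rho+|j|$ on $[0,1]$ for all $j\le k$. Consequently
\[ |\pi_n\Theta^{j,k}|\le(\rho+|j|)^C\,2^{j(1-n\alpha)},\qquad|\omega^{\to k}|\lesssim2^k . \]
Moreover, w.o.p., for $-\rho/2\le j\le k$ and $t\le1$ in the cell $b$,
\begin{equation}\label{eq:close}
|z_b^j-Z^j(t)|+|z'^j_b-\eta L_j\dot Z^j(t)|\lesssim R^{-2}.
\end{equation}
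Indeed, there are four sources of error. The first is (\ref{eq:coupling}). The other three are smooth Gaussian fields. The correction in $a_1$ has standard deviation $O(R^{-2})$. The rounding of frequencies to $T^{-1}\Z$ has standard deviation $O((1+2^{-j})/T)$. The variation of the fields inside a cell has standard deviation $O(1/L_j)$. The last two are $O(R^{-2})$ by (\ref{eq:R}).

Now write $u^j=(e^{-y^-}u^{j-1}e^{y^-})(e^{-y^-}e^{y^+})$ and iterate. In $G$, this gives the ordered product
\[ u_b^k=\prod_{j=-\rho}^k(h_b^{j,k,-})^{-1}\,e^{-y_b^{j,-}}e^{y_b^{j,+}}\,h_b^{j,k,-} . \]
Let $v^j$ be $\eta^{-1}D_\eps$ times the logarithm of the $j$-th factor. By homogeneity $|\pi_nv^j|\lesssim2^{j(1-n\alpha)}$. For $j\ge-\rho/2$, expand $v^j$ to first order in $z'^j_b/L_j$ and use (\ref{eq:close}). Comparing with (\ref{eq:omega}), we get
\[ |\pi_n(v^j-\Theta^{j,k}(t))|\lesssim2^{j(1-n\alpha)}R^{-2}. \]
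The scales $j<-\rho/2$ contribute $\lesssim2^{-\rho/4}$ both to $\sum_jv^j$ and to $\omega^{\to k}$. The Campbell--Hausdorff formula gives $|\omega^{k,\rho}-\sum_jv^j|\lesssim\eta\,2^{2k}$. Altogether $|\omega^{k,\rho}-\omega^{\to k}|\lesssim2^kR^{-2}$ on $[0,1]$.

The components of $\bS^{\to k}$ and $\bB^{\to k}$ are sums of at most $N$-fold iterated Lebesgue integrals of $\omega^{k,\rho}$ and $\omega^{\to k}$. So they differ by $\lesssim2^{Nk}R^{-2}|t-s|$. Finally $|t-s|\le|t-s|^{n\beta}$ for $n\le N$. \eop

{\bf Proof of Theorem \ref{th:main}.} Combine Propositions \ref{prop:dom} and \ref{prop:tail} with Lemma \ref{lem:low}. We obtain a coupling of $x\sim\proba^\rho$ with the white noises such that, w.o.p.,
\begin{equation}\label{eq:final}
\dist_\beta(\bS(x),\bB^{\to k})\lesssim2^{-\kappa'k}+2^{Nk}R^{-2}\qquad(1\le2^k\le R).
\end{equation}

{\em First step (moments).} We show that (\ref{eq:final}) also holds in every $L^q$. By the Cauchy--Schwarz inequality, it is enough to know that the left-hand side has $L^{2q}$ norm at most $C_q2^{C\rho}$. For $\bB^{\to k}$ this follows from \S 1.3. For $\bS(x)$, Lemma \ref{lem:coord} shows that the mean of $H(Y(x))$ under $\W$ is at most $2^{C\rho}$. Since $H\ge0$, Lemma \ref{lem:change} and Jensen's inequality give $\proba^\rho\le\exp(2^{C\rho})\,\W$. Under $\W$ the homogeneous H\"older norm of $\bS(x)$ has a Gaussian tail on a scale at most $2^{C\rho}$. The required bound follows.

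\medskip

{\em Second step (existence of the limit).} The joint law of the $\bB^{\to k}$ depends neither on $\rho$ nor on $R$. Given a large $k$, take $\rho=N^2(k+1)^2$ and $R=2^{\sqrt\rho}$, and apply (\ref{eq:final}) to $k$ and to $k+1$. The triangle inequality gives
\[ \big\|\dist_\beta(\bB^{\to k},\bB^{\to k+1})\big\|_{L^q}\le Ck^C2^{-\kappa'k}. \]
So $\bB^{\to k}$ converges to a limit $\bB$, and $\|\dist_\beta(\bB^{\to k},\bB)\|_{L^q}\le C2^{-\kappa'k/2}$. The limit is $\hat G$-valued, satisfies Chen's identity, and is $\beta$-H\"older for every $\beta<\alpha$. It is therefore a geometric rough path (\cite{FV}, Chapter 8). By stationarity the convergence holds on every bounded interval.

\medskip

{\em Third step (conclusion).} Return to an arbitrary sequence $R$ satisfying (\ref{eq:R}), and take $k=\lfloor(\log_2R)/N\rfloor$ in (\ref{eq:final}). Powers of $\rho$ are negligible compared with powers of $R$, so (i) follows.

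The projection of $\bB^{\to k}_{s,t}$ to $G$ is the limit as $j\to-\infty$ of $\gamma(s)^{-1}\gamma(t)$, where $\gamma=e^{X^j}\cdots e^{X^k}$. Hence $\pi_1\bB_{s,t}=B(t)-B(s)$. Likewise $\pi_2\log\bB_{s,t}$ is given by (\ref{eq:area}), with $\sum_jX^j$ in place of $Y$. This proves (ii).

The family $(X^j)_j$ is stationary, and $(X^j(2\,\cdot))_j$ has the same law as $(D_{2^\alpha}X^{j+1})_j$. So $\bB$ has stationary increments, and $(\bB_{2s,2t})$ has the same law as $(D_{2^\alpha}\bB_{s,t})$. The moments of $\bB_{s,t}$ are bounded for $\half\le t-s\le1$, and (iii) follows by scaling. \eop

\end{document}
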